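# EXACT ASYMPTOTIC BEHAVIOR OF THE $L^p$ NORMS FOR PARTIALLY DISSIPATIVE HYPERBOLIC SYSTEMS WITH A CONVEX ENTROPY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider small smooth solutions of general entropy dissipative hyperbolic balance laws in $m\ge2$ space dimensions, under the Shizuta–Kawashima condition. For every system and every $p\in[1,\infty]$, we find exponents $\sigma(p),\kappa(p)$ such that $t^{\sigma(p)}(\log t)^{-\kappa(p)}\|u(t)\|_{L^p}$ converges to a nontrivial seminorm of the conserved mass. The exponent $\sigma$ is a concave, piecewise affine function of $1/p$ with rational coefficients. We compute it for $p$ near $2$. For $p>2$, the known heat kernel rate is exact if and only if the equilibrium system has a linear characteristic speed, and we find the optimal improvement valid for all other systems. No assumption is made on multiplicities or curvatures.

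## 1. Introduction

This paper concerns the Cauchy problem for a hyperbolic system of balance laws in $m\ge2$ space dimensions,
$$u_t+\sum_{\alpha=1}^m(f_\alpha(u))_{x_\alpha}=g(u)=\begin{pmatrix}0\\ q(u)\end{pmatrix},\qquad u(0)=u_0,\tag{1.1}$$
where $u=(u_c,u_d)\in\mathbb R^{n_1}\times\mathbb R^{n_2}$ and $n_1\ge1$. The mass $M=\int u_c\,dx$ is conserved.

Suppose that the system has a strictly dissipative convex entropy and satisfies the Shizuta–Kawashima condition **(SK)**. Then small smooth data give global solutions [10, 20]. Bianchini, Hanouzet and Natalini [2] proved that, for data which are also small in $L^1$,
$$\|u(t)\|_{L^p}\le Ct^{-\frac m2(1-\frac1p)},\qquad 2\le p\le\infty.\tag{1.2}$$
This is the rate of the heat kernel. However, the solution also carries the waves of the equilibrium system. These can spread it over a region much larger than the diffusive one, which lowers the norms with $p>2$ and raises those with $p<2$.

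Our main result, Theorem 6.1, replaces (1.2) by an asymptotic formula on the whole range:
$$\lim_{t\to\infty}t^{\sigma(p)}(\log t)^{-\kappa(p)}\|u(t)\|_{L^p}=\mathcal N_p(M),\qquad 1\le p\le\infty.\tag{1.3}$$
The exponents and the seminorm $\mathcal N_p\not\equiv0$ depend only on the linearized system. Thus the rate is exact for every mass outside a proper subspace. For $p\ge2$ the hypotheses are those of [2]. For $p<2$ we add a localization condition on $u_0$, with no further smallness.

The exponents are studied in Theorem 5.2. Let $r_-$ and $r_+$ be the least and the greatest generic rank of the Hessians of the equilibrium characteristic speeds. For $p$ near $2$ we have $\kappa(p)=0$ and
$$\sigma(p)=\frac m2\Big(1-\frac1p\Big)+\frac r2\Big(\frac12-\frac1p\Big),\qquad r=\begin{cases}r_+,&p\le2,\\ r_-,&p\ge2.\end{cases}\tag{1.4}$$
If $r_-=0$, the rate (1.2) is exact. Otherwise it improves for every $p>2$, and we find the best bound valid for all such systems with given $m$ and $n_1$. For $p=\infty$ it reads
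$$\|u(t)\|_{L^\infty}\le Ct^{-\frac m2-\frac1{2n_1}}.$$

The difficulty is that characteristics may cross, flatten and be coupled by the source in arbitrary ways, so that stationary phase does not describe the Green kernel. We take instead its Laplace transform along the rays of space-time. This is the integral of a rational function, and its $L^p$ norms can be analyzed by resolution of singularities. That gives the rate only after an average in time. A convexity argument then shows that all the derivatives of the kernel along rays obey the same bound. This allows us to invert the Laplace transform without any loss.

We now recall the closest earlier work. The $L^2$ theory of (1.1) was developed further in [13, 19, 8], and Shou, Xu and Zhang [18] characterized the data giving two-sided algebraic bounds in that framework. For linear systems with $n_1=1$, Nguyen [15] proved heat-type estimates at low frequencies for all $p$. The effect of waves on $L^p$ rates was found by Hoff and Zumbrun [11] for the compressible Navier–Stokes equations. See also [14], and [12] for viscoelastic flows. These works use the explicit isotropic symbol. Dispersive bounds for scalar hyperbolic equations, in terms of Hessian ranks and orders of contact, are given in [16].

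Among the tools, the use of o-minimality to bound the variation of a transformed oscillatory integral comes from the stationary set method [1]. Integrability and suprema of constructible functions were studied in [6, 4], and Lemma 3.1 is a result of the same kind. Section 5 uses the angular decomposition of [17].

Section 2 fixes the assumptions, and Section 3 treats constructible functions. Section 4 gives the asymptotics of the Green kernel, Section 5 studies the exponents, and Section 6 treats the nonlinear problem.

Two limitations should be stated. We do not have a closed formula for $\sigma(p)$ on the whole range; Example 5.4 shows that no such formula can involve the equilibrium system alone. Also, when $\mathcal N_p(M)=0$, formula (1.3) says only that the solution is of smaller order.

## 2. Basic structure of the system

**2.1. Entropy dissipation and global existence.** We keep the assumptions of [2, Section 5]:

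- The functions $f_\alpha,g$ are smooth and vanish at $0$.
- There is a strictly convex entropy $\mathcal E$ with $\mathcal E'(0)=0$. In the variable $W=(W_1,W_2)=\mathcal E'(u)$ one has $q=\mathcal D(W)W_2$, with $\mathcal D(0)$ negative definite.
- **(SK)** Set $A_\alpha=f_\alpha'(0)$, $A(\xi)=\sum\xi_\alpha A_\alpha$ and $B=g'(0)$. For $\xi\ne0$, no eigenvector of $A(\xi)$ lies in $\ker B$.

After a linear change of unknown [2, Proposition 2.7], the system is in conservative-dissipative form: the $A_\alpha$ are symmetric and $B=\operatorname{diag}(0,D)$, with $D+D^T<0$. We denote by $A_{ij}(\xi)$ the blocks of $A(\xi)$ and by $R_0,R_-$ the inclusions of $\mathbb R^{n_1},\mathbb R^{n_2}$, and we set $L_0=R_0^T$.

We write $\|\cdot\|_p$ for the $L^p$ norm, $p'$ for the conjugate exponent, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbol $\asymp$ denotes two-sided bounds for large values of the parameter. Constants may depend on $p$.

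**Theorem 2.1** ([2, Theorem 2.5 and (5.28)]). *Fix an integer $s\ge[m/2]+2$. If $\delta=\|u_0\|_1+\|u_0\|_{H^s}$ is small, then (1.1) has a unique solution in $C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$, and*
$$\|u(t)\|_{H^s}\le C\delta,\qquad\|u(t)\|_{H^{s-1}}\le C\delta(1+t)^{-m/4}.\tag{2.1}$$

**2.2. The linearized problem.** The Green kernel $\Gamma(t)$ has symbol $e^{tE(\xi)}$, where $E(\xi)=B-iA(\xi)$. By [2, Section 4.1], and Duhamel's formula for the derivatives,
$$|\partial_\xi^\beta e^{tE(\xi)}|\le C_\beta t^{|\beta|}e^{-ct\min\{1,|\xi|^2\}}.\tag{2.2}$$
For $|\xi|\le\varepsilon_0$, with $\varepsilon_0$ small, the spectral projection on the eigenvalues near $0$ is analytic in $\xi$. As in [2, Section 4.2], it gives analytic matrices $R=R_0+O(|\xi|)$, $L=L_0+O(|\xi|)$ and $F$ such that
$$e^{tE}=Re^{tF}L+O(e^{-ct}),\qquad|e^{tF}|\le Ce^{-ct|\xi|^2},\tag{2.3}$$
$$F=-iA_{11}+F_2+O(|\xi|^3),\qquad F_2=A_{12}D^{-1}A_{21}.\tag{2.4}$$
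Each $\xi$-derivative of the remainder in (2.3) is also exponentially small.

We regularize the kernel by a rational multiplier:
$$K(t,x)=(2\pi)^{-m}\int e^{ix\cdot\xi}e^{tE(\xi)}\langle\xi\rangle^{-2m}\,d\xi.$$
Let $\rho=\varepsilon t^{-1/2}$ and $\Lambda=t\rho$, with $0<\varepsilon\le1$. By (2.3), (2.4) and Duhamel's formula, as $t\to\infty$,
$$L_0\hat K(t,\rho\eta)R_0=e^{-i\Lambda A_{11}(\eta)}+O(\varepsilon^2)+o(1),\tag{2.5}$$
uniformly for $\eta$ in the unit ball $B_1$. From this and (2.2),
$$\|K(t)\|_2\asymp t^{-m/4},\qquad\|K(t)\|_p\le C(1+t)^{-\frac m2(1-\frac1p)}\quad(p\ge2).\tag{2.6}$$

**2.3. The equilibrium system.** The characteristic speeds of the linearized equilibrium system are the eigenvalues $\lambda_1(\xi)\le\dots\le\lambda_{n_1}(\xi)$ of $A_{11}(\xi)$. They are Lipschitz, semialgebraic and positively homogeneous of degree one.

Fix an open semialgebraic cone $U$ of full measure on which their multiplicities, and the ranks of their Hessians, are locally constant. The eigenvalues and eigenprojections are analytic on $U$. We call these ranks the *generic ranks*, and we denote the least and the greatest by $r_-$ and $r_+$.

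Note that $r_-=0$ if and only if there is a *linear speed*, that is, $\det(v\cdot\xi-A_{11}(\xi))\equiv0$ for some $v\in\mathbb R^m$.

## 3. Lebesgue norms of constructible functions

**3.1. Preliminaries.** Subanalytic will mean globally subanalytic. A vector-valued function is *constructible of degree at most $d_0$* if it has the form
$$\sum_{|\beta|\le d_0}h_\beta\,(\log\phi_1)^{\beta_1}\cdots(\log\phi_k)^{\beta_k},\tag{3.1}$$
with $h_\beta$ and $\phi_i>0$ subanalytic. We use three known facts.

**(C1)** If $h(x,\xi)$ is subanalytic and integrable in $\xi$ for every $x$, then $\int h\,d\xi$ is constructible ([7], [5, Theorem 1.3]).

**(C2)** Subanalytic functions are analytic outside a closed subanalytic null set, with subanalytic derivatives. Outside such a set, therefore, differentiation preserves the form (3.1) and does not raise the degree. A subanalytic null set in the variables $(t,x)$ has null sections for all large $t$. See [9].

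**(C3)** Constructible functions are definable in the o-minimal structure $\mathbb R_{\rm an,exp}$; see [9]. Derivatives, compositions and partial suprema of definable functions are definable. A bounded definable function of one variable has a limit at infinity. In a definable family of subsets of $\mathbb R$, the number of components is bounded. In a definable family of real functions on $\mathbb R$, the number of intervals of monotonicity is bounded. Hence, also in the vector-valued case,
$$\operatorname{Var}h\le C\sup|h|\tag{3.2}$$
uniformly in the family.

**3.2. Asymptotics of the norms.**

**Lemma 3.1.** *Let $G$ be continuous on $(1,\infty)\times\mathbb R^d$, and constructible of degree at most $d_0$ outside a subanalytic null set. Assume that $G(t)\in L^1\cap L^\infty$ for every $t$. Then either $G(t)=0$ for all large $t$, or, for every $p\in[1,\infty]$,*
$$\|G(t)\|_p\sim c_p\,t^{-\sigma(p)}(\log t)^{\kappa(p)},\qquad c_p>0.$$
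*Here $\sigma(p)$ is the minimum of finitely many functions $a_i+b_i/p$ with $a_i,b_i\in\mathbb Q$. Moreover $\kappa(p)=k+l/p$, with integers $0\le k\le d_0$ and $0\le l\le d$ depending on $p$. The set $\{p<\infty:\kappa(p)=0\}$ is open in $[1,\infty)$.*

*Proof. Step 1: monomial coordinates.* Let $X$ be an open subanalytic set of full measure on which (3.1) holds with analytic $h_\beta,\phi_i$. Regard $t$, the $x_i$, the $\phi_i$ and the real components of the $h_\beta$ as one map from $X$ to a product of projective lines. Apply the uniformization theorem to the closure of its image, and then resolution of singularities [3, Theorem 0.1 and Section 4].

We obtain a compact analytic manifold $Y$ of dimension $d+1$, and a subanalytic local diffeomorphism $\pi$ from a dense open subset of $Y$ onto a subset of $X$ of full measure. Near each point of $Y$ there are coordinates in which each listed function, and the Jacobian of $\pi$, is either zero or a Laurent monomial times an analytic unit. The number of preimages under $\pi$ is a bounded subanalytic function. By (C2), the exceptional sets do not affect the norms for large $t$.

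Cover the compact set $\{1/t=0\}\subset Y$ by finitely many small coordinate cubes centered on it. Take a continuous partition of unity which is positive at the centers, and split the cubes into orthants. In an orthant, after absorbing a unit in one coordinate, we can write the coordinates as $y_j=e^{-\ell_j}$, with $\ell_j\ge\ell_0>0$, so that
$$T:=\log t=\tau\cdot\ell,\qquad dT\,dx=y^\mu\cdot\text{unit}\cdot d\ell,$$
$$G=y^\nu H,\qquad H=\sum_{\alpha\in\mathbb N^{d+1},\ |\beta|\le d_0}c_{\alpha\beta}\,y^\alpha\ell^\beta.$$
Here $0\ne\tau\in\mathbb N^{d+1}$, the vectors $\mu,\nu$ have integer entries, and the series converges absolutely.

Such a series vanishes identically only if all its coefficients vanish, as one sees by letting the $\ell_j$ tend to infinity one at a time. Otherwise it is nonzero almost everywhere, by analyticity. Discard the orthants where $H\equiv0$. If none remains, the first alternative holds. In the others choose $\nu$ maximal, so that for each $j$ some nonzero term has $\alpha_j=0$.

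Suppose $\tau_j=0$, and let $\ell_j\to\infty$. Then $t$ stays fixed. For almost all values of the other variables, $H$ is a nonzero polynomial in $\ell_j$ plus $o(1)$. Since $G(t)\in L^1\cap L^\infty$, we deduce for these $j$ that
$$\nu_j+\mu_j>0,\qquad\nu_j\ge0,\qquad c_{\alpha\beta}=0\ \text{ if }\nu_j=\alpha_j=0<\beta_j.\tag{3.3}$$

*Step 2: $p<\infty$.* In a given orthant let $a=\min_{\tau_j>0}(p\nu_j+\mu_j)/\tau_j$, and let $J_*$ be the set of minimizing indices. By (3.3), the vector $\gamma=p\nu+\mu-a\tau$ vanishes on $J_*$ and is positive elsewhere. The contribution of the orthant to $\|G(t)\|_p^p$ is
$$e^{-aT}\int_{\tau\cdot\ell=T}|H|^pe^{-\gamma\cdot\ell}w.\tag{3.4}$$
The weight $w\ge0$ contains the partition of unity, the unit, and the reciprocal of the number of preimages. It is a continuous function of $y$ times a bounded subanalytic one, and it is bounded below near $y=0$.

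Write $H=\sum_{J\subset J_*}H_J$, where $H_J$ collects the terms with $\{j\in J_*:\alpha_j=0\}=J$. If $H_J\ne0$, it is a polynomial in $\ell_J=(\ell_j)_{j\in J}$, of some degree $k_J\le d_0$. It is also divisible by $y_j$ for $j\in J_*\setminus J$. Denoting by $\ell'$ the variables outside $J$, we have on the domain of integration
$$|H_J|^pe^{-\gamma\cdot\ell}\le CT^{pk_J}e^{-c|\ell'|}.\tag{3.5}$$
In particular, the integral corresponding to $H_\emptyset$ is exponentially small in $T$.

At least one $J\neq\emptyset$ has $H_J\ne0$. For such a $J$, put $\ell_J=(T-\tau'\cdot\ell')\theta$, with $\theta$ in the open simplex $\tau_J\cdot\theta=1$. Fix $(\theta,\ell')$ and let $T\to\infty$. Then $T^{-k_J}H_J$ tends to the top homogeneous part of $H_J$, which is nonzero almost everywhere. By (C3) the weight $w$ also has a limit, and this limit is positive when all entries of $\ell'$ are large. Dominated convergence and (3.5) give
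$$\int_{\tau\cdot\ell=T}|H_J|^pe^{-\gamma\cdot\ell}w\sim c_JT^{pk_J+|J|-1},\qquad c_J>0.$$
The same asymptotics holds if we integrate only where $\{j:\ell_j>\sqrt T\}=J$. These regions are disjoint for different $J$. By the triangle inequality, (3.4) is therefore asymptotic to $e^{-aT}\sum_Jc_JT^{pk_J+|J|-1}$.

Summing over the orthants proves the asymptotic formula, with
$$\sigma(p)=\min\frac{\nu_j+\mu_j/p}{\tau_j}.\tag{3.6}$$
The minimum is over all orthants and all $j$ with $\tau_j>0$.

The equality $\kappa(p)=0$ means that every nonzero term has $\alpha_j=0$ for at most one index $j$ attaining (3.6), and that $\beta_j=0$ for this index. When $p$ is slightly changed, the set of indices attaining (3.6) can only shrink. So this condition is open.

*Step 3: $p=\infty$.* Take $a=\min_{\tau_j>0}\nu_j/\tau_j$ and $\gamma=\nu-a\tau$, and define $J_*,H_J,k_J$ as before, with $k_\emptyset=0$. By (3.3), $|H_J|e^{-\gamma\cdot\ell}\le CT^{k_J}$.

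Conversely, let $J\ne\emptyset$ and $H_J\neq0$. Along almost every curve used in Step 2, $H$ is a nonzero polynomial in $T$ of degree at least $k_J$, plus $o(1)$. So the supremum in the orthant is comparable to $e^{-aT}T^{\max k_J}$. Hence $\|G(t)\|_\infty\asymp t^{-\sigma(\infty)}(\log t)^k$ for an integer $0\le k\le d_0$. The quotient of the two sides is definable, so it converges. ∎

## 4. The Green kernel in $L^p$

Throughout this section $p\in[1,\infty]$.

**4.1. Derivatives along rays.** For $\theta>0$, the Fourier transform of $x\mapsto K(\theta t,\theta x)$ is
$$\theta^m(\theta^2+|\xi|^2)^{-m}e^{t(\theta B-iA(\xi))}.$$
This expression is holomorphic for $\theta$ in a fixed complex disc around $1$. If the disc is small, then $\operatorname{Re}\langle\theta Bv,v\rangle\le0$ there, so the exponential is a contraction. The $\xi$-derivatives of order $k$ are then bounded by $C_k(1+t)^k\langle\xi\rangle^{-2m}$.

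Define $K_j$ by
$$K_j(\theta t,\theta x)=(\theta\partial_\theta)^j\big[K(\theta t,\theta x)\big],$$
and let $\mathbf K_j=(K_0,\dots,K_j)$. These functions are continuous, and Cauchy's estimates give
$$|\mathbf K_j(t,x)|\le C_j\Big(1+\frac{|x|}{1+t}\Big)^{-m-1},\qquad\|\mathbf K_j(t)\|_p\le C_j(1+t)^m.\tag{4.1}$$
The exponent $m$ does not depend on $j$. From $\|K\|_2^2\le\|K\|_p\|K\|_{p'}$ and (2.6) we also get, for large $t$,
$$\|\mathbf K_j(t)\|_p\ge\|K(t)\|_p\ge ct^{-3m/2}.\tag{4.2}$$

**4.2. The Laplace transform along rays.** For $\omega\in\mathbb R$ and $N\in\mathbb N$ set
$$\mathcal L_{j,N}(t,x,\omega)=\int_0^\infty\mathbf K_j(\theta t,\theta x)\,\theta^Ne^{-(1+i\omega)\theta}\,d\theta.$$
The first of these functions is
$$\mathcal L_{0,0}=(2\pi)^{-m}\int\big(1+i\omega-ix\cdot\xi-tE(\xi)\big)^{-1}\langle\xi\rangle^{-2m}\,d\xi.$$
By (C1) it is constructible, of some degree $d_0$.

With $z=1+i\omega$, the Laplace transform turns multiplication by $\theta$ into $-\partial_z$, and $\theta\partial_\theta$ into $-1-z\partial_z$. So each component of $\mathcal L_{j,N}$ is obtained from $\mathcal L_{0,0}$ by a differential operator in $\omega$ with polynomial coefficients. It is therefore definable. By (C2), outside a subanalytic null set it is constructible of degree at most $d_0$, *for all $j$ and $N$*.

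Fix $N=3m$ and put $G_j=(\mathcal L_{j,N},\mathcal L_{j,N+1})$. Since $\partial_\omega\mathcal L_{j,k}=-i\mathcal L_{j,k+1}$, inequality (3.2) gives, uniformly in $(t,x)$,
$$\int|\mathcal L_{j,k+1}|\,d\omega\le C_{j,k}\sup_\omega|\mathcal L_{j,k}|.\tag{4.3}$$
Fourier inversion at $\theta=1$, (4.3) and the one-dimensional Sobolev inequality yield
$$|\mathbf K_j(t,x)|\le C\int|\mathcal L_{j,N+1}|\,d\omega\le C\sup_\omega|\mathcal L_{j,N}|\le C\|G_j(t,x,\cdot)\|_{L^p_\omega}.$$
In the other direction, by (4.3) and the definition of $\mathcal L_{j,k}$, both the $L^1_\omega$ and the $L^\infty_\omega$ norm of $G_j$ are at most
$$C\int_0^\infty|\mathbf K_j(\theta t,\theta x)|\,\theta^{N-1}(1+\theta^2)e^{-\theta}\,d\theta.$$
Taking norms in $x$ and using Minkowski's inequality, we obtain
$$c\|\mathbf K_j(t)\|_p\le\|G_j(t)\|_{L^p_{x,\omega}}\le C\int_0^\infty\|\mathbf K_j(\theta t)\|_p\,\theta^{3m-1-m/p}(1+\theta^2)e^{-\theta}\,d\theta.\tag{4.4}$$

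By (4.1), (4.2) and (4.4), Lemma 3.1 applies to $G_j$, and its second alternative holds. So the middle term of (4.4) is asymptotic to a positive multiple of
$$\Psi_j(t)=(1+t)^{-\sigma_j}\log^{\kappa_j}(e+t),$$
where
$$-m\le\sigma_j\le\tfrac{3m}2,\qquad0\le\kappa_j\le d_0+m+1.\tag{4.5}$$
In particular $\Psi_j(\theta t)\le C(\theta^{-3m/2}+\theta^{m+1})\Psi_j(t)$. If $\|\mathbf K_j(t)\|_p$ were $o(\Psi_j)$, dominated convergence would make the right side of (4.4) $o(\Psi_j)$ as well, which is impossible. Thus
$$0<\limsup_{t\to\infty}\frac{\|\mathbf K_j(t)\|_p}{\Psi_j(t)}<\infty.\tag{4.6}$$
We set $\sigma(p)=\sigma_0$, $\kappa(p)=\kappa_0$ and
$$\Phi_p(t)=(1+t)^{-\sigma(p)}\log^{\kappa(p)}(e+t).$$

**4.3. The rate does not depend on $j$.** Apply Taylor's formula to $r\mapsto\mathbf K_j(e^rt,e^rx)$ on $[0,h]$, and take norms in $x$. We get
$$\|\mathbf K_{j+1}(t)\|_p\le C_j\big(h^{-1}\Psi_j(t)+h\Psi_{j+2}(t)\big),\qquad0<h\le1.$$
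The quotient of two functions of the form $t^a(\log t)^b$ has a limit in $[0,\infty]$. Hence (4.6) implies $\Psi_j\le C_j\Psi_{j+1}$ for all $j$. We may therefore choose $h=c(\Psi_j/\Psi_{j+2})^{1/2}$. Using (4.6) again, we find
$$\Psi_{j+1}^2\le C_j\Psi_j\Psi_{j+2}.$$
So the sequence $-\sigma_j$ is nondecreasing and convex. By (4.5) it is bounded, and hence constant. It follows that $\kappa_j$ is nondecreasing and convex. It is bounded too, and hence constant. In particular,
$$\|K(t)\|_p+\|K_1(t)\|_p\le C\Phi_p(t),\qquad t\ge0.\tag{4.7}$$

**4.4. Inversion.** Integrating (4.7) along rays gives
$$\|K(\theta t,\theta\,\cdot)-K(t)\|_p\le C|\log\theta|\,(\theta^{3m}+\theta^{-3m})\,\Phi_p(t).\tag{4.8}$$
For large integers $N$, consider the Post–Widder approximations
$$K^{[N]}(t,x)=\frac{N^{N+1}}{N!}\int_0^\infty K(\theta t,\theta x)\,\theta^Ne^{-N\theta}\,d\theta=\frac{N^{N+1}}{(2\pi)^m}\int\big(N-ix\cdot\xi-tE(\xi)\big)^{-N-1}\frac{d\xi}{\langle\xi\rangle^{2m}}.$$
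The probability densities in the first integral concentrate at $\theta=1$. Their moments of any fixed order, positive or negative, stay bounded as $N\to\infty$. So (4.8) implies
$$\sup_{t\ge1}\frac{\|K^{[N]}(t)-K(t)\|_p}{\Phi_p(t)}\longrightarrow0\qquad(N\to\infty).\tag{4.9}$$

Let $M\in\mathbb R^{n_1}$. By (C1) and (4.1), Lemma 3.1 applies to $K^{[N]}R_0M$. The quotient $\|K^{[N]}(t)R_0M\|_p/\Phi_p(t)$ is bounded, so by that lemma it converges as $t\to\infty$. By (4.9), the limit
$$\mathcal N_p(M)=\lim_{t\to\infty}\frac{\|K(t)R_0M\|_p}{\Phi_p(t)}\tag{4.10}$$
exists. It is a seminorm in $M$.

**4.5. Space derivatives and the dissipative columns.** Fix $\varphi\in C_c^\infty(\{|\xi|<\varepsilon_0\})$ equal to $1$ near $0$, and let $0<\epsilon<1/2$. By (2.2), the part of $K$ with symbol $(1-\varphi(t^{1/2-\epsilon}\xi))\hat K$ decays faster than any power of $t$ in $L^1\cap L^\infty$. So does its gradient.

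Apply Bernstein's inequalities to the other part. Taking $\epsilon=1/8$, and then letting $\epsilon\to0$, we obtain respectively
$$\|\nabla K(t)\|_p\le C(1+t)^{-3/8}\Phi_p(t),\qquad\sigma(q)\ge\sigma(p)+\frac m2\Big(\frac1p-\frac1q\Big)\quad(p\le q).\tag{4.11}$$

As in [2, Remark 4.6], the equation $K_t=KB-\sum_\alpha K_{x_\alpha}A_\alpha$ gives
$$K(t)R_-=K(0)R_-e^{tD}-\sum_\alpha\int_0^tK_{x_\alpha}(\tau)A_\alpha R_-e^{(t-\tau)D}\,d\tau.$$
Therefore
$$\|K(t)R_-\|_p\le C(1+t)^{-3/8}\Phi_p(t).\tag{4.12}$$
If $\mathcal N_p$ vanished identically, then $\|K(t)\|_p=o(\Phi_p)$, contrary to (4.6). This completes the proof of the following result.

**Theorem 4.1.** *For every $p\in[1,\infty]$ one has $\|K(t)\|_p\asymp\Phi_p(t)$, and the exponents $\sigma,\kappa$ have the properties listed in Lemma 3.1. The limit (4.10) exists and defines a seminorm $\mathcal N_p\not\equiv0$. Estimates (4.11) and (4.12) hold, and $\sigma(2)=m/4$, $\kappa(2)=0$.*

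## 5. The values of the exponents

**5.1. Lower bounds.** Fix $\varepsilon$ small in (2.5), so that $\Lambda=\varepsilon\sqrt t$. Let $0\le\psi\in C_c^\infty(B_1)$. On its support, let $\Pi(\eta)\ne0$ be a smooth orthogonal projection with $A_{11}\Pi=\lambda\Pi$ for an eigenvalue $\lambda(\eta)$. Define $W$ by $\hat W=\psi e^{-i\Lambda\lambda}\Pi$. By (2.5), for large $t$,
$$\operatorname{Re}\int\operatorname{tr}\big(L_0\hat K(t,\rho\eta)R_0\,\hat W(\eta)^*\big)\,d\eta\ge\frac12\int\psi.$$
Parseval's identity and Hölder's inequality give, uniformly in $\psi$,
$$\|K(t)\|_p\,\|W\|_{p'}\ge c\,t^{-\frac m2(1-\frac1p)}\int\psi.\tag{5.1}$$

Suppose now that $\hat W=be^{-i\Lambda\lambda}$, where $\lambda$ is one of the $\lambda_j$, the amplitude $b\in C_c^\infty(U)$ is fixed, and $\nabla^2\lambda$ has rank $r$ on its support. Then
$$\|W\|_q\le C\Lambda^{r(\frac1q-\frac12)},\qquad1\le q\le\infty.\tag{5.2}$$

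This is a classical estimate (compare [17]), and we recall the proof. We may assume that the support is small, and that $\eta=(\eta',\eta'')$ with $\eta'\in\mathbb R^r$ and $\nabla_{\eta'}^2\lambda$ invertible. Since the rank is constant, $\nabla_{\eta''}\lambda=h(\nabla_{\eta'}\lambda)$ for a smooth $h$. For $y/\Lambda$ near $\nabla\lambda(\operatorname{supp}b)$, apply stationary phase in $\eta'$. The remaining phase is affine in $\eta''$, with gradient $y''-\Lambda h(y'/\Lambda)$. Hence
$$|W(y)|\le C\Lambda^{-r/2}\langle y''-\Lambda h(y'/\Lambda)\rangle^{-m-1}.$$
For the other $y$, $W$ decays rapidly in $\Lambda+|y|$. This proves (5.2).

Combining (5.1) and (5.2), we get, for every generic rank $r$ and every $p\in[1,\infty]$,
$$\Phi_p(t)\ge c\,t^{-\frac m2(1-\frac1p)-\frac r2(\frac12-\frac1p)},\qquad t\ge1.\tag{5.3}$$

**5.2. The exponents near $p=2$.** Put $\Lambda=\sqrt t$ and $V(y)=\Lambda^mK(t,\Lambda y)$. For fixed $\eta$, let $\bar F_2=\sum\Pi F_2\Pi$, the sum being over the eigenprojections of $A_{11}(\eta)$. Choose $S$ with $i[A_{11},S]=F_2-\bar F_2$. Conjugation by $I+S/\Lambda$ transforms $tF(\eta/\Lambda)$ into $-i\Lambda A_{11}+\bar F_2+O(1/\Lambda)$. By (2.2), (2.3) and dominated convergence,
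$$\hat V=R_0e^{-i\Lambda A_{11}}e^{\bar F_2}L_0+o(1)=\sum_jb_je^{-i\Lambda\lambda_j}+o(1)\quad\text{in }L^2,\tag{5.4}$$
with fixed $b_j\in L^2$.

Choose $p_1\neq2$ close to $2$, on either side. By Theorem 4.1, on the closed interval between $2$ and $p_1$ the function $\kappa$ vanishes and $\sigma$ is affine in $1/p$. So there is $\gamma\in\mathbb R$ such that $\|V\|_q\asymp\Lambda^{\gamma(1/q-1/2)}$ for $q$ in this interval. We claim that $\gamma$ is a generic rank.

Set $h=\Lambda^{-\gamma/2}$. Then $\int(|V|/h)^q\asymp\Lambda^\gamma$ throughout the interval. Fix an interior exponent $p$. By the bounds at the two endpoints, for small $c_0$ the set
$$\mathcal O=\{c_0h\le|V|\le h/c_0\}$$
carries at least half of $\int(|V|/h)^p$. Thus $|\mathcal O|\asymp\Lambda^\gamma$, and $V'=V1_{\mathcal O}$ satisfies
$$\|V'\|_q\asymp\Lambda^{\gamma(\frac1q-\frac12)}\quad(1\le q\le\infty),\qquad\langle V,V'\rangle\ge c>0.$$

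For $W$ as in (5.2), pairing $L^1$ with $L^\infty$ in the better order gives $|\langle W,V'\rangle|\le C\Lambda^{-|r-\gamma|/2}$. Approximate the $b_j$ of (5.4) in $L^2$ by functions in $C_c^\infty(U)$. If $\gamma$ were not a generic rank, we would get $\langle V,V'\rangle\to0$, a contradiction.

The claim and (5.3) force $\gamma=r_+$ if $p_1<2$, and $\gamma=r_-$ if $p_1>2$. This proves (1.4).

**5.3. Upper bounds for $p>2$.** For an integer $k\ge2$ put $p_k=2(k-1)/(k-2)$, with $p_2=\infty$, and
$$\Theta_{k,p}(\Lambda)=\begin{cases}\Lambda^{-\frac12+\frac1p},&2\le p<p_k,\\[2pt]\Lambda^{-\frac12+\frac1p}(\log\Lambda)^{1/p},&p=p_k,\\[2pt]\Lambda^{-\frac1k(1-\frac1p)},&p_k<p\le\infty.\end{cases}$$

**Lemma 5.1.** *Assume $r_-\ge1$, and set $k=n_1\ge2$. Let $\lambda$ be one of the $\lambda_j$, and let $b$ range over a uniformly bounded definable family. Then*
$$I(y)=\int_{B_1}e^{i(y\cdot\eta-\Lambda\lambda(\eta))}b(\eta)\,d\eta$$
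*satisfies $\|I\|_p\le C\Theta_{k,p}(\Lambda)$ for $\Lambda\ge2$ and $2\le p\le\infty$.*

*Proof.* Let $Z_\epsilon=\{\eta\in U\cap B_1:|\nabla^2\lambda(\eta)|\le\epsilon\}$. We first show that
$$|Z_\epsilon|\le C\epsilon^{1/(k-2)}\ \text{ if }k>2,\qquad|Z_\epsilon|=0\ \text{ if }k=2\text{ and }\epsilon\text{ is small}.\tag{5.5}$$

Suppose that $Z_\epsilon$ contains a cube of side $h$, and let $v$ be the gradient of $\lambda$ at its center. By Euler's identity and Taylor's formula, $|\lambda(\eta)-v\cdot\eta|\le C\epsilon h^2$ on the cube. So the polynomial $Q_v(\eta)=\det(v\cdot\eta-A_{11}(\eta))$ is $O(\epsilon h^2)$ there. It has degree $k$, so its coefficients are $O(\epsilon h^{2-k})$. But $v$ lies in a fixed compact set, and no $Q_v$ vanishes identically. Hence $h^{k-2}\le C\epsilon$.

Next, if $Z_\epsilon$ contains no cube of side $h$, then $|Z_\epsilon|\le Ch$. Indeed, set $Z^0=Z_\epsilon$ and $Z^i=\{\eta:\eta+[0,h]e_i\subset Z^{i-1}\}$. By (C3), lines meet these sets in a bounded number of intervals. So $|Z^{i-1}\setminus Z^i|\le Ch$, while $Z^m=\emptyset$. These two observations prove (5.5).

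Write $I=I'+I''$, where $I''$ is the integral over $Z_\epsilon$. The rest of $U\cap B_1$ splits into finitely many definable sets, on each of which $|\partial_e^2\lambda|\ge c\epsilon$ for a fixed direction $e=e_\alpha+e_\beta$. A line parallel to $e$ meets such a set in a bounded number of intervals, and $b$ has bounded variation on it by (3.2). Van der Corput's lemma and Plancherel's theorem give
$$\|I'\|_\infty\le C_1(\Lambda\epsilon)^{-1/2},\qquad\|I''\|_\infty+\|I''\|_2^2\le C|Z_\epsilon|.$$
Choosing $\epsilon=c\Lambda^{-(k-2)/k}$ yields $\|I\|_\infty\le C\Lambda^{-1/k}$. Since $\|I\|_2\le C$, this settles the cases $p=2$, $p=\infty$ and $k=2$.

In the other cases take $\epsilon=4C_1^2/(\Lambda h^2)$, so that $|I'|\le h/2$. Chebyshev's inequality for $I''$ gives
$$|\{|I|>h\}|\le Ch^{-2}\min\{1,(\Lambda h^2)^{-1/(k-2)}\}.$$
Therefore
$$\|I\|_p^p\le C\Lambda^{1-p/2}+C\Lambda^{-\frac1{k-2}}\int_{\Lambda^{-1/2}}^{C\Lambda^{-1/k}}h^{p-p_k-1}\,dh\le C\Theta_{k,p}(\Lambda)^p.\qquad∎$$

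To apply the lemma, we represent $e^{tF}$ without diagonalizing it. Put $\varrho=t|\xi|^2$, and let $d(z)$ be the distance from $z\in\mathbb C$ to the points $-it\lambda_j(\xi)$. By (2.4), $|tF+itA_{11}|\le C_0\varrho$. The resolvent $(z-tF)^{-1}$ is thus uniformly bounded where $d(z)\ge1+C_0\varrho$. By (2.3), it is also uniformly bounded where $\operatorname{Re}z\ge1-c\varrho$.

Let $\chi_0$ be continuous and piecewise linear, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
$$\chi(z)=\chi_0(\operatorname{Re}z+c\varrho)\,\chi_0(d(z)-C_0\varrho).$$
This function is uniformly Lipschitz, has compact support, and equals $1$ near the spectrum of $tF$. The Cauchy–Pompeiu formula gives
$$e^{tF}=-\frac1\pi\int_{\mathbb C}e^z\,\bar\partial\chi(z)\,(z-tF)^{-1}\,d^2z.$$
Split the plane according to the nearest point $-it\lambda_j$, taking the least $j$ in case of a tie, and put $z=\zeta-it\lambda_j$. We obtain
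$$\hat K(t,\xi)=\sum_j\int_{\mathbb C}e^\zeta e^{-it\lambda_j(\xi)}b_j(\zeta,t,\xi)\,d^2\zeta+O\big(e^{-ct}\langle\xi\rangle^{-2m}\big).$$
The $b_j$ are bounded. They are definable, because $R,F,L$ are analytic on the closed ball $|\xi|\le\varepsilon_0$. On their supports $\operatorname{Re}\zeta\le2-c\varrho$ and $|\zeta|\le2+C_0\varrho$. Hence, there,
$$|e^\zeta|\le Ce^{-c|\zeta|},\qquad|\xi|<\rho_\zeta:=C\langle\zeta\rangle^{1/2}t^{-1/2}.$$

For each $\zeta$, rescale $\xi=\rho_\zeta\eta$ and apply Lemma 5.1 with $\Lambda=t\rho_\zeta\ge\sqrt t$. Integrating in $\zeta$, we conclude that, if $r_-\ge1$,
$$\Phi_p(t)\le Ct^{-\frac m2(1-\frac1p)}\,\Theta_{n_1,p}(\sqrt t),\qquad2\le p\le\infty,\quad t\ge4.\tag{5.6}$$

**5.4. Optimality.** Given symmetric matrices $a_\alpha$ and $\mathsf H>0$ of size $n_1$, consider
$$w_t+\sum_\alpha(a_\alpha w+z_\alpha)_{x_\alpha}=0,\qquad(z_\alpha)_t+w_{x_\alpha}=-\mathsf H^{-1}z_\alpha.\tag{5.7}$$
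The entropy $|u|^2/2$ is strictly dissipative. Condition (SK) holds because $A_{21}(\xi)w=(\xi_\alpha w)_\alpha$ is injective for $\xi\neq0$. Here $A_{11}=\sum\xi_\alpha a_\alpha$ and $F_2=-|\xi|^2\mathsf H$.

Let $k=n_1\ge2$ and $\mathsf H=I$. Let the $(i,j)$ entry of $A_{11}(\xi)$ be $\xi_2$ if $i+j=k+1$, be $\xi_1$ if $i+j=k$, and be $0$ otherwise. Then $\det A_{11}=\pm\xi_2^k$, and $0$ is a simple eigenvalue when $\xi_2=0\ne\xi_1$. The corresponding branch is $\lambda=\xi_1\mu(\xi_2/\xi_1)$, where $\mu$ is analytic and vanishes to order exactly $k$ at $0$. Its eigenprojection $\Pi$ is analytic in $\xi_2/\xi_1$.

A linear speed would divide the determinant, and so would be a nonzero multiple of $\xi_2$. It would then coincide with this branch, which is impossible. Thus $r_-\ge1$.

Fix a nonzero $\psi\ge0$ in $C_c^\infty(B_1\cap\{\eta_1,\eta_2>0\})$ and a small $h_0$. For $\Lambda^{-1/k}\le h\le h_0$ put
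$$\hat W_h=\psi(\eta_1,\eta_2/h,\eta_3,\dots,\eta_m)\,e^{-i\Lambda\lambda}\,\Pi.$$
Use a smooth partition of unity in $\eta_2/\eta_1$ at the scale $h_1=(\Lambda h^{k-2})^{-1/2}\le h$. It splits $\hat W_h$ into $O((\Lambda h^k)^{1/2})$ pieces.

In the piece centered at $\vartheta$, substitute $\eta_2=\vartheta\eta_1+h_1\tilde\eta_2$. On its support $\Lambda h_1^i|\mu^{(i)}|\le C_i$ for all $i\ge2$. So, after the linear part of the phase is removed, the piece has bounded support and bounded derivatives. Its inverse Fourier transform is therefore bounded in $L^1$, and this norm is unchanged by the substitution. Hence
$$\|W_h\|_1\le C(\Lambda h^k)^{1/2},\qquad\|W_h\|_2\le Ch^{1/2}.$$
Interpolation and (5.1) give, for $p\ge2$,
$$\|K(t)\|_p\ge c\,t^{-\frac m2(1-\frac1p)}\,h^{1-\frac1p}(\Lambda h^k)^{-\frac12+\frac1p}.\tag{5.8}$$
The choices $h=h_0$ and $h=\Lambda^{-1/k}$ give the reverse of (5.6), except for the logarithm when $p=p_k<\infty$.

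In that case the right side of (5.8) does not depend on $h$. Choose $\varphi_1\in C_c^\infty(0,\infty)$ with $\varphi_1(\eta_2)=1$ on $\operatorname{supp}\psi$, and let $P_h$ be the multiplier $\varphi_1(\xi_2/(\rho h))$. The proof of (5.8) applies equally to $P_hK$. Interpolation between $p=2$ and $p=\infty$ gives
$$\sum_{h\text{ dyadic}}\|P_hK\|_p^p\le C\|K\|_p^p.$$
There are at least $c\log\Lambda$ admissible dyadic values of $h$, which supplies the logarithm.

We summarize this section. Part (ii) below follows from (2.6) and (5.3).

**Theorem 5.2.** *Under the assumptions of Section 2.1, the following hold.*

*(i) For $p$ in a neighborhood of $2$, $\kappa(p)=0$ and $\sigma(p)$ is given by (1.4).*

*(ii) If there is a linear speed, then $\Phi_p(t)=(1+t)^{-\frac m2(1-\frac1p)}$ for all $p\in[2,\infty]$.*

*(iii) If there is no linear speed, then (5.6) holds. For every $m\ge2$ and $n_1\ge2$, there is such a system for which the two sides of (5.6) are comparable for all $p\in[2,\infty]$.*

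*Remark 5.3.* When $n_1\ge3$, the systems of Section 5.4 have a corner of $\sigma$ at $p=p_{n_1}$, where $\kappa(p)=1/p$. So the logarithm in (1.3) cannot be omitted.

*Example 5.4.* **The exponent depends on the source.** In (5.7) take $m=6$, $n_1=8$ and $\xi=(\xi',\xi'')\in\mathbb R^3\times\mathbb R^3$. Let
$$A_{11}=\begin{pmatrix}0&\xi'^T\\\xi'&0\end{pmatrix}\oplus\begin{pmatrix}0&\xi''^T\\\xi''&0\end{pmatrix},\qquad\mathsf H=I+b(e_1e_5^T+e_5e_1^T),\quad0\le b<1.$$

If $b=0$, the system splits into two. For the first one $\nabla_{\xi''}F=O(|\xi|)$, so Duhamel's formula gives, for $t\ge1$,
$$|\partial_{\xi'}^\alpha\partial_{\xi''}^\beta e^{tF}|\le Ct^{|\alpha|+|\beta|/2}e^{-ct|\xi|^2}.$$
The second one is the same with $\xi'$ and $\xi''$ exchanged. Plancherel's theorem and the weighted Cauchy–Schwarz inequality yield $\|K(t)\|_1\le C(t^3t^{3/2})^{1/2}t^{-3/2}=Ct^{3/4}$.

If $b>0$, keep one more Duhamel term in (2.5). The $(1,5)$ entry of $\hat K(t,\rho\eta)$ is
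$$-b\varepsilon^2|\eta|^2\int_0^1\cos(\theta\Lambda|\eta'|)\cos((1-\theta)\Lambda|\eta''|)\,d\theta+O(\varepsilon^4)+o(1).$$
Take a nonzero $\psi\ge0$ in $C_c^\infty(0,\frac12)$. Put $\omega=\Lambda(|\eta'|-|\eta''|)$ and
$$\hat W=\psi(|\eta'|)\psi(|\eta''|)\int\psi(\theta)\,e^{-i(\Lambda|\eta''|+\theta\omega)}\,d\theta.$$
This function decays rapidly in $\omega$, so $\|\hat W\|_1\le C/\Lambda$. On its support, the integral of the two cosines equals $\frac12\int_0^1\cos(\Lambda|\eta''|+\theta\omega)\,d\theta+O(1/\Lambda)$.

Compute the scalar product of the entry with $\hat W$ in the variables $(\omega,|\eta''|)$. The term containing $e^{2i\Lambda|\eta''|}$ is $o(1/\Lambda)$, by the Riemann–Lebesgue lemma. Parseval's identity in $\omega$ evaluates the other term. The result is $\Lambda^{-1}(-cb\varepsilon^2+O(\varepsilon^4)+o(1))$ with $c>0$. We fix $\varepsilon$ so small that the first term dominates.

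On the other hand, $W$ is an integral in $\theta$ of products of two spherical waves in $\mathbb R^3$, of radii $\theta\Lambda$ and $(1-\theta)\Lambda$. Hence
$$|W(y)|\le C\Lambda^{-2}\int\psi(\theta)\langle|y'|-\theta\Lambda\rangle^{-2}\,d\theta\le C\Lambda^{-3}.$$
By duality, $\|K(t)\|_1\ge c\Lambda^2\ge c't$.

Thus $\sigma(1)\ge-3/4$ for $b=0$ and $\sigma(1)\le-1$ for $b>0$, although the equilibrium system is the same.

## 6. Exact asymptotic behavior in the nonlinear case

Let $u$ be the solution of Theorem 2.1. Let $X_p$ be the space whose norm is the $\ell^p$ norm of the sequence $\|f\|_{L^2(Q)}$, where $Q$ runs over the unit cubes of the integer lattice. Then $X_1\subset X_p\subset L^p$ for $p\le2$, and $L^2\subset X_p$ for $p\ge2$.

We assume $u_0\in X_p$. This is automatic for $p\ge2$, and it holds for every $p$ if $\langle x\rangle^mu_0\in L^2$.

Duhamel's formula reads
$$u(t)=\Gamma(t)u_0+\int_0^t\Gamma(t-\tau)S(\tau)\,d\tau,\qquad S=\sum_{\alpha=1}^m(N_\alpha(u))_{x_\alpha}+R_-N_0(u),\tag{6.1}$$
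where $N_0,\dots,N_m$ are smooth and $O(|u|^2)$.

Split $\Gamma=\Gamma^\flat+\Gamma^\sharp$, where $\Gamma^\flat$ has symbol $\varphi e^{tE}$, with $\varphi$ as in Section 4.5. Then $\Gamma^\flat(t)=K(t)*\phi$ for a Schwartz function $\phi$ with $\int\phi=1$. By (2.2), the symbol of $\Gamma^\sharp(t)$ and each of its derivatives are $O(e^{-ct})$. Consequently
$$\|1_Q\Gamma^\sharp(t)1_{Q'}\|_{L^2\to L^2}\le Ce^{-ct}\langle\operatorname{dist}(Q,Q')\rangle^{-m-1}.$$
So $\Gamma^\sharp(t)$ has norm $O(e^{-ct})$ on every $X_p$, as it has on every $H^r$.

**6.1. The linear term.** The preceding bounds give
$$\|\Gamma^\sharp(t)u_0\|_p\le Ce^{-ct}(\delta+\|u_0\|_{X_p}),\qquad\|\Gamma^\flat(t)u_0\|_p\le C\delta\Phi_p(t).$$
Moreover, by (4.11) and dominated convergence,
$$\Big\|\Gamma^\flat(t)u_0-K(t)\int u_0\Big\|_p\le C\Phi_p(t)\int\min\{1,|y|(1+t)^{-3/8}\}\,|\phi*u_0(y)|\,dy=o(\Phi_p).$$
Together with (4.12), this shows that
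$$\|\Gamma(t)u_0-K(t)R_0M\|_p=o(\Phi_p(t)).\tag{6.2}$$

**6.2. The nonlinear term.** Write the integral in (6.1) as $I_1+I_2+I_3$. Here $I_1$ and $I_2$ are the contributions of $\Gamma^\flat$ on $[0,t/2]$ and $[t/2,t]$, and $I_3$ is the contribution of $\Gamma^\sharp$.

By (2.1), $\|N_\alpha(u(\tau))\|_1\le C\delta^2(1+\tau)^{-m/2}$. Since $m\ge2$, (4.11) and (4.12) give, for every $p$,
$$\|I_1\|_p\le C\delta^2(1+t)^{-3/8}\log(e+t)\,\Phi_p(t).$$

*Case $p\le2$.* By (4.11), $\sigma(p)\le m/4$. Since $\kappa(p)\ge0$, the function $(1+t)^{m/4}\Phi_p(t)$ is nondecreasing. Hence
$$\|I_2\|_p\le C\delta^2(1+t)^{-m/4}\Phi_p(t)\int_0^t(1+\tau)^{-\frac38-\frac m4}\,d\tau\le C\delta^2(1+t)^{-3/8}\Phi_p(t).$$
The Sobolev inequality on each cube gives
$$\|S\|_{X_1}\le C\sum_Q\|u\|_{L^\infty(Q)}\|u\|_{H^1(Q)}\le C\|u\|_{H^{s-1}}^2.$$
Therefore
$$\|I_3\|_p\le C\delta^2(1+t)^{-m/2}\le C\delta^2(1+t)^{-1/2}\Phi_p(t).$$

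*Case $p>2$.* Set
$$\mathcal M(t)=\sup_{0\le\tau\le t}\frac{\|u(\tau)\|_\infty}{\Phi_\infty(\tau)}.$$
By (2.3), the symbols of $\nabla\Gamma^\flat(t)$ and $\Gamma^\flat(t)R_-$ are $O(|\xi|e^{-ct|\xi|^2}+e^{-ct})$. So their norms from $L^2$ to $L^p$ are at most $C(1+t)^{-\frac12-\frac m4+\frac m{2p}}$. We also have $\|N_\alpha(u)\|_2\le C\|u\|_\infty\|u\|_2$, and $\sigma(\infty)\ge\sigma(p)+\frac m{2p}$ by (4.11). Thus
$$\|I_2\|_p\le C\delta\mathcal M(t)\,\Phi_\infty(t)(1+t)^{\frac m{2p}-\frac m4}\log(e+t)\le C\delta\mathcal M(t)(1+t)^{-1/4}\Phi_p(t).$$

For $I_3$ we use the embedding $H^{s-5/4}\subset L^p$, which holds because $s-5/4>m/2$. Moser's inequality, and interpolation between the two bounds in (2.1), give
$$\|S(\tau)\|_{H^{s-5/4}}\le C\|u\|_\infty\|u\|_{H^{s-1/4}}\le C\delta\mathcal M(\tau)(1+\tau)^{-1/8}\Phi_\infty(\tau).$$
Since $\Phi_\infty\le C\Phi_p$, we obtain
$$\|I_3\|_p\le C\delta\mathcal M(t)(1+t)^{-1/8}\Phi_p(t).$$

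**6.3. Conclusion.** For $p=\infty$ these estimates give $\mathcal M(t)\le C\delta+C\delta\mathcal M(t)$. Since $\mathcal M(t)$ is finite, it follows that $\mathcal M(t)\le C\delta$ when $\delta$ is small. With no further smallness we then have, for every $p\in[1,\infty]$,
$$\|u(t)-\Gamma(t)u_0\|_p\le C_p\delta^2(1+t)^{-1/8}\Phi_p(t).$$
Combining this with Section 6.1 and Theorem 4.1, we arrive at the main result.

**Theorem 6.1.** *Let $m\ge2$, and let system (1.1) satisfy the assumptions of Section 2.1. Fix an integer $s\ge[m/2]+2$. There is $\delta_0>0$ with the following property.*

*Suppose that $\delta=\|u_0\|_{L^1}+\|u_0\|_{H^s}\le\delta_0$, and set $M=\int L_0u_0\,dx$. Let $p\in[1,\infty]$, and if $p<2$ assume also $u_0\in X_p$. Then, for all $t\ge0$,*
$$\|u(t)\|_{L^p}\le C_p\big(\delta+\|u_0\|_{X_p}\big)(1+t)^{-\sigma(p)}\log^{\kappa(p)}(e+t).$$
*Moreover $\|u(t)-K(t)R_0M\|_{L^p}=o(\Phi_p(t))$, and*
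$$\lim_{t\to\infty}t^{\sigma(p)}(\log t)^{-\kappa(p)}\|u(t)\|_{L^p}=\mathcal N_p(M).$$

*The seminorm $\mathcal N_p\not\equiv0$ and the exponents depend only on the linearized system. The function $\sigma$ is the minimum of finitely many affine functions of $1/p$ with rational coefficients, and $\kappa(p)=k+l/p$ with bounded nonnegative integers $k,l$ depending on $p$. The exponents satisfy the conclusions of Theorem 5.2.*
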